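\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate, 1]{label = \roman*., ref = \roman*}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title[A short proof of the probabilistic Tits alternative]{A short proof of the probabilistic Tits alternative on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
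Consider two independent random walks on countable groups of circle diffeomorphisms, each group acting proximally and without a global fixed point. M. Gilabert Vio proved, under a moment condition, that their positions at time $n$ play ping-pong outside an event of exponentially small probability. I. Choi extended this to homeomorphisms by means of Gou\"ezel's pivotal times. We give a short and self-contained proof, which also needs neither derivatives nor moments. Its main step uses the Cauchy--Schwarz inequality to show that a power of the Markov operator contracts a quadratic variation norm.
\end{abstract}

\maketitle

\section{Context and contributions}

J. Tits proved that a finitely generated linear group which is not virtually solvable has a nonabelian free subgroup \cite{tits}. On the circle, the role of virtual solvability is taken by the existence of an invariant measure. Call $f,g \in \Homeo(S^1)$ a \emph{ping-pong pair} if
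\[
	f(S^1 \setminus U) \subseteq V \quad \text{and} \quad g(S^1 \setminus U') \subseteq V'
\]
for some pairwise disjoint open sets $U,V,U',V' \subset S^1$. The ping-pong lemma shows that such a pair generates a free group of rank two.

\begin{teo}[G. Margulis \cite{margulis}, see also \'E. Ghys \cite{ghys}]
A subgroup of $\Homeo(S^1)$ with no invariant probability measure on $S^1$ contains a ping-pong pair.
\end{teo}

A \emph{probabilistic} Tits alternative says that such pairs are produced by independent random walks, with exponentially small probability of failure. R. Aoun obtained one for Zariski-dense subgroups of semisimple linear groups \cite{aoun, aoun1}, and there are versions for hyperbolic groups \cite{GMO} and for isometries of proper hyperbolic spaces \cite{aounSert}. This note concerns the version for the circle, due to M. Gilabert Vio \cite{GV}.

An action of a group $G$ on $S^1$ is \emph{proximal} if $\inf_{g \in G} d(g(x),g(y)) = 0$ for all $x,y \in S^1$. A probability measure on a countable group is \emph{nondegenerate} if its support generates the group as a semigroup. The \emph{random walk} it drives is $f^n_\omega = f_{\omega_n} \circ \cdots \circ f_{\omega_1}$, where the increments $f_{\omega_1}, f_{\omega_2}, \ldots$ are independent samples of the measure.

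\begin{thmA} \label{teo:a}
For $i = 1,2$, let $\mu_i$ be a nondegenerate probability measure on a countable group $G_i \leq \Homeo_+(S^1)$ that acts proximally and without a global fixed point. Let $f^n_\omega$ and $f^n_{\omega'}$ be independent random walks driven by $\mu_1$ and $\mu_2$. Then for some $\rho \in (0,1)$ and all large $n$,
\[
	\Prob\left[ f^n_\omega, f^n_{\omega'} \text{ are a ping-pong pair}\, \right] \geq 1 - \rho^n.
\]
Moreover, the four ping-pong sets can be taken to be intervals.
\end{thmA}

Since $\sum_n \rho^n < \infty$, the Borel--Cantelli lemma gives an almost sure statement.

\begin{corA}
In the setting of Theorem \ref{teo:a}, almost surely the group $\langle f^n_\omega, f^n_{\omega'} \rangle$ is free of rank two for all but finitely many $n$.
\end{corA}

Gilabert Vio's result \cite[Theorem A]{GV} is the case where $G_i \leq \mathrm{Diff}^1_+(S^1)$ and some positive power of the biLipschitz constant is $\mu_i$-integrable. The absence of a global fixed point is tacit in the December 2024 version of \cite{GV}, whose proof invokes results on actions with no invariant measure, and it is explicit when the theorem is quoted in \cite{choi}. It cannot be omitted: a parabolic M\"obius map generates a group which is both proximal and abelian.

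We know of two earlier proofs. The one in \cite{GV} follows Aoun's strategy. It rests on the repelling point of the walk \cite{DKN}, on a contraction estimate of P. Barrientos and D. Malicet \cite{BM}, and on the H\"older regularity of stationary measures proved by A. Gorodetski, V. Kleptsyn and G. Monakov \cite{GKM}. The second, which is the closest to ours, is due to I. Choi \cite{choi}. It adapts the pivotal time construction of S. Gou\"ezel \cite{gouezel} to nested intervals, and applies to arbitrary measures on $\Homeo(S^1)$ whose supports preserve no probability measure. Thus the statement of Theorem \ref{teo:a} is contained in \cite{choi}, and our contribution is the proof. It uses no stationary measures, pivotal times or large deviation estimates, and it quotes no result on random walks or on group actions.

These tools are replaced by one deterministic inequality, Lemma \ref{lem:key}. We consider the quadratic variation of functions of two points of $S^1$. Every homeomorphism preserves this norm, which is why no moment condition appears, whereas averaging over nine maps in Schottky position contracts it. It follows that, for any finite set $F$ that is not too large, the walk is very likely to send the complement of one component of $S^1 \setminus F$ into a single component. The estimate depends on $F$ only through its cardinality. We can therefore build $F$ from quantiles of the walks themselves, and then independent walks rarely select the same component.

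Several ingredients are borrowed. The norm is a two-point version of N. Wiener's quadratic variation \cite{wiener}, and Lemma \ref{lem:key} is modelled on R. Powers' averaging argument for the regular representation of a free group \cite{powers}. The conformally invariant Dirichlet norm plays a comparable role for random walks on $\mathrm{SL}_2(\mathbb{C})$ in work of T.-C. Dinh, L. Kaufmann and H. Wu \cite{DKW}. Splitting off a Schottky set from a convolution power is also the starting point of \cite{gouezel, choi}, and Choi already observes that Lebesgue measure plays no special role in his contraction estimates. Finally, the walk is cut in half to decouple its attractor from its repulsor, as in \cite{aoun, GV}.

\section{Preliminaries}

This section contains three elementary lemmas, included with their proofs.

\subsection*{Notation}
We write $S^1 = \R/\Z$, with its usual metric $d$. An \emph{open interval} is a nonempty, proper, connected open subset of $S^1$. A \emph{closed interval} is a subset $I \subset S^1$ homeomorphic to $[0,1]$, and $\partial I$ is the set of its two endpoints. The \emph{gaps} of a nonempty finite set $F \subset S^1$ are the connected components of $S^1 \setminus F$. They are open intervals, and any two of them are equal or disjoint.

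\subsection*{Finite subsets of the circle}

\begin{lem} \label{lem:gap}
If $g \in \Homeo(S^1)$ sends a nonempty finite set $F$ into an open interval $V$, then $g(S^1 \setminus U) \subseteq V$ for some gap $U$ of $F$.
\end{lem}

\begin{proof}
The set $g^{-1}(S^1 \setminus V)$ is connected and misses $F$. Let $U$ be the gap that contains it.
\end{proof}

\begin{lem} \label{lem:quantile}
For every probability measure $\nu$ on $S^1$ and every integer $K \geq 1$ there is a set of at most $K$ points, one of which is $0$, whose gaps all have $\nu$-measure at most $1/K$.
\end{lem}

\begin{proof}
View $\nu$ as a measure on $[0,1)$. Set $q_0 = 0$, $q_K = 1$ and $q_j = \min\{t \mid \nu([0,t]) \geq j/K\}$ for $0<j<K$. For $0 \leq j < K$ we have $\nu([0,q_j]) \geq j/K$ and $\nu([0,q_{j+1})) \leq (j+1)/K$, so the set $\{q_0, \ldots, q_{K-1}\}$ works.
\end{proof}

\subsection*{Groups acting on the circle}
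From now on, $G \leq \Homeo_+(S^1)$ is a countable group acting proximally and without a global fixed point, and $\mu$ is a nondegenerate probability measure on $G$. The following construction of a Schottky set is the usual one (compare \cite{margulis, ghys, choi}). It is the only place where the hypotheses on the action are used.

\begin{lem} \label{lem:schottky}
There are $k \geq 1$, elements $s_1, \ldots, s_9 \in G$ with $\mu^{\ast k}(s_i) > 0$, and pairwise disjoint open intervals $U_1, \ldots, U_9$ such that the sets $s_i(S^1 \setminus U_i)$ are pairwise disjoint.
\end{lem}

\begin{proof}
We first check, by induction on its size, that every nonempty finite set has images under $G$ of arbitrarily small diameter. Suppose that $\diam(g_m(F)) \to 0$ and let $x \in S^1$. Along a subsequence, $g_m(F)$ converges to a point $y$ and $g_m(x)$ to a point $z$. Given $\epsilon > 0$, proximality provides $h \in G$ with $d(h(y),h(z)) < \epsilon$, and then $\diam(hg_m(F \cup \{x\})) < \epsilon$ for some $m$. This completes the induction. In particular a finite orbit would be a fixed point, so all orbits are infinite.

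Apply this to the sets $\frac{1}{m}\Z/\Z$. By Lemma \ref{lem:gap}, there are $g_m \in G$ and open intervals $A_m, B_m$ of length at most $1/m$ with $g_m(S^1 \setminus A_m) \subseteq B_m$. Along a subsequence, $A_m$ and $B_m$ converge to points $u$ and $v$.

Fix $p \geq 1$ with $\mu^{\ast p}(\mathrm{id}) > 0$. Choose $a_i, b_i \in G$ for $1 \leq i \leq 9p$ so that the points $a_i(u)$ are distinct and the points $b_i(v)$ are distinct. For a large $m$ in the subsequence, the intervals $U_i = a_i(A_m)$ are pairwise disjoint, and so are the intervals $b_i(B_m)$. The map $s_i = b_i g_m a_i^{-1}$ sends $S^1 \setminus U_i$ into $b_i(B_m)$.

Finally, pick $k_i \geq 1$ with $\mu^{\ast k_i}(s_i) > 0$. This inequality persists when a positive multiple of $p$ is added to $k_i$. Some nine of the $k_i$ are congruent modulo $p$. Keep these nine indices, and let $k$ be the largest of the corresponding $k_i$.
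\end{proof}

\section{Probabilistic Tits alternative in \texorpdfstring{$\Homeo_+(S^1)$}{Homeo+(S1)}}

\subsection*{Preliminary statements}
Let $X$ be the set of two-point subsets of $S^1$, on which $\Homeo(S^1)$ acts. The \emph{quadratic variation} of a function $\psi \colon X \to [0,\infty)$ is
\[
	\norm{\psi} = \sup \Big( \sum_{j=1}^r \psi(\partial I_j)^2 \Big)^{1/2},
\]
where the supremum runs over all finite families $I_1, \ldots, I_r$ of pairwise disjoint closed intervals. We only consider functions with $\norm{\psi} < \infty$. Taking $r = 1$ shows that $\sup \psi \leq \norm{\psi}$. A homeomorphism $g$ permutes these families, so $\norm{\psi \circ g} = \norm{\psi}$. Hence the triangle inequality in $\R^r$ gives
\begin{equation} \label{eq:trivial}
	\Big\lVert \sum_{g \in G} \eta(g)\, \psi \circ g \Big\rVert \leq \eta(G) \norm{\psi}
\end{equation}
for every finite nonnegative measure $\eta$ on $G$. For maps in Schottky position one can do better.

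\begin{lem} \label{lem:key}
Let $s_1, \ldots, s_N \in \Homeo(S^1)$, and let $U_1, \ldots, U_N$ be pairwise disjoint open intervals such that the sets $s_i(S^1 \setminus U_i)$ are pairwise disjoint. Then for every $\psi$,
\[
	\Big\lVert \sum_{i=1}^N \psi \circ s_i \Big\rVert \leq \sqrt{8N}\, \norm{\psi}.
\]
\end{lem}

\begin{proof}
Fix pairwise disjoint closed intervals $I_1, \ldots, I_r$. Set $t_{ij} = \psi(s_i(\partial I_j))$, and let $D_j$ be the set of indices $i$ such that $U_i$ meets $\partial I_j$. The $U_i$ are disjoint, so $\abs{D_j} \leq 2$. By the Cauchy--Schwarz inequality,
\begin{equation} \label{eq:bad}
	\sum_j \Big( \sum_{i \in D_j} t_{ij} \Big)^2 \leq 2 \sum_i \sum_j t_{ij}^2 \leq 2 \sum_i \norm{\psi \circ s_i}^2 = 2N \norm{\psi}^2.
\end{equation}

If $i \notin D_j$, then $U_i$, being connected, is either disjoint from $I_j$ or contained in its interior. Set $J_{ij} = s_i(I_j)$ in the first case and $J_{ij} = s_i(S^1 \setminus \mathrm{int}\, I_j)$ in the second. In both cases $J_{ij}$ is a closed interval inside $s_i(S^1 \setminus U_i)$, and $t_{ij} = \psi(\partial J_{ij})$. In particular, intervals $J_{ij}$ with different indices $i$ are disjoint. For a fixed $i$, those of the first kind are pairwise disjoint, and at most one is of the second kind. So the $J_{ij}$ split into two families of pairwise disjoint intervals, and the Cauchy--Schwarz inequality gives
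\begin{equation} \label{eq:good}
	\sum_j \Big( \sum_{i \notin D_j} t_{ij} \Big)^2 \leq N \sum_j \sum_{i \notin D_j} \psi(\partial J_{ij})^2 \leq 2N \norm{\psi}^2.
\end{equation}
By \eqref{eq:bad} and \eqref{eq:good}, the vector $(\sum_i t_{ij})_{j} \in \R^r$ is the sum of two vectors of Euclidean length at most $\sqrt{2N}\, \norm{\psi}$.
\end{proof}

In the next two statements, $f^n_\omega$ is the random walk on $G$ driven by $\mu$.

\begin{teo} \label{teo:mean}
There is $\theta \in (0,1)$ such that for every $\psi$, all $x \neq y$ in $S^1$ and all $n \geq 1$,
\[
	\E\left[ \psi(\{f^n_\omega(x), f^n_\omega(y)\}) \right] \leq 2 \theta^n \norm{\psi}.
\]
\end{teo}

\begin{proof}
Let $Q\psi = \sum_g \mu(g)\, \psi \circ g$ be the Markov operator. Then $Q^n \psi = \sum_g \mu^{\ast n}(g)\, \psi \circ g$, so the expectation equals $Q^n\psi(\{x,y\})$ and is at most $\norm{Q^n \psi}$.

Take $k$ and $s_1, \ldots, s_9$ from Lemma \ref{lem:schottky}. For a small $\alpha > 0$ we can write $\mu^{\ast k} = \alpha \sum_{i=1}^9 \delta_{s_i} + \eta$, where $\eta$ is a nonnegative measure of mass $1 - 9\alpha$. Lemma \ref{lem:key} and \eqref{eq:trivial} show that
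\[
	\norm{Q^k \psi} \leq \big( \sqrt{72}\, \alpha + 1 - 9\alpha \big) \norm{\psi} \leq (1 - \alpha/2) \norm{\psi}
\]
for every $\psi$. Also $\norm{Q\psi} \leq \norm{\psi}$ by \eqref{eq:trivial}. With $\theta = (1 - \alpha/2)^{1/k}$ we get $\norm{Q^n \psi} \leq \theta^{n-k} \norm{\psi} \leq 2\theta^n \norm{\psi}$.
\end{proof}

\begin{prop} \label{prop:gaps}
Let $F \subset S^1$ be a finite set with $\abs{F} \geq 2$, and let $n \geq 1$. With probability at least $1 - 2\abs{F}^{3/2} \theta^n$, there are gaps $U,V$ of $F$ such that $f^n_\omega(S^1 \setminus U) \subseteq V$.
\end{prop}

\begin{proof}
Let $\psi(\{x,y\})$ be $0$ if some gap of $F$ contains both $x$ and $y$, and $1$ otherwise. A closed interval $I$ with $\psi(\partial I) = 1$ must meet $F$, so $\norm{\psi} \leq \abs{F}^{1/2}$. Fix $x \in F$, apply Theorem \ref{teo:mean} to each $y \in F \setminus \{x\}$ and take a union bound. Outside an event of probability at most $2\abs{F}^{3/2}\theta^n$, the point $f^n_\omega(x)$ lies in a gap $V$ which contains all of $f^n_\omega(F)$. Now apply Lemma \ref{lem:gap}.
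\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{teo:a}}]
Take $\theta \in (0,1)$ such that Proposition \ref{prop:gaps} holds for both $\mu_1$ and $\mu_2$. Fix $n \geq 2$, and set $m = \lfloor n/2 \rfloor$ and $K = \lceil \theta^{-2m/5} \rceil$. Cutting each walk after $m$ steps, write
\[
	f^n_\omega = h_2 \circ h_1 \quad \text{and} \quad f^n_{\omega'} = h_4 \circ h_3.
\]
The maps $h_1, \ldots, h_4$ are independent, and each is distributed as one of the two walks at a time at least $m$.

Apply Lemma \ref{lem:quantile} to the law of each of the eight random points $h_j^{\pm 1}(0)$, and let $F$ be the union of the resulting sets and $\{1/2\}$. The set $F$ depends on $n$ but is not random. It contains $0$, we have $2 \leq \abs{F} \leq 8K$, and
\begin{equation} \label{eq:spread}
	\Prob\left[ h_j^{\pm 1}(0) \in J \right] \leq 1/K \quad \text{for every gap } J \text{ of } F \text{ and every } j.
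\end{equation}
Consider the following two events.
\begin{enumerate}
	\item \label{it:1} For each $j$ there are gaps $U_j, V_j$ of $F$ with $h_j(S^1 \setminus U_j) \subseteq V_j$.
	\item \label{it:2} For $j \neq l$, no gap of $F$ meets both $\{h_j(0), h_j^{-1}(0)\}$ and $\{h_l(0), h_l^{-1}(0)\}$.
\end{enumerate}
By Proposition \ref{prop:gaps}, \eqref{it:1} fails with probability at most $8(8K)^{3/2}\theta^m$. Condition \eqref{it:2} concerns $24$ pairs of independent points, and by \eqref{eq:spread} each pair shares a gap with probability at most $1/K$. Since $\theta^{-2m/5} \leq K \leq 2\theta^{-2m/5}$, the probability that \eqref{it:1} or \eqref{it:2} fails is at most
\begin{equation} \label{eq:total}
	8(8K)^{3/2}\theta^m + 24/K \leq 536\, \theta^{2m/5} \leq 536\, \theta^{(n-1)/5}.
\end{equation}

Suppose that both events occur. The point $0$ belongs to no gap, so \eqref{it:1} forces $h_j(0) \in V_j$ and $h_j^{-1}(0) \in U_j$. Distinct gaps are disjoint, so \eqref{it:2} implies that the four sets $U_j \cup V_j$ are pairwise disjoint. Therefore
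\[
	f^n_\omega(S^1 \setminus U_1) \subseteq h_2(V_1) \subseteq h_2(S^1 \setminus U_2) \subseteq V_2,
\]
and likewise $f^n_{\omega'}(S^1 \setminus U_3) \subseteq V_4$. The open intervals $U_1, V_2, U_3, V_4$ are pairwise disjoint, so $f^n_\omega, f^n_{\omega'}$ are a ping-pong pair. By \eqref{eq:total}, the theorem holds for any $\rho \in (\theta^{1/5}, 1)$.
\end{proof}

\begin{rmk}
In \cite{choi} the four ping-pong sets are required to have disjoint closures. This can be arranged afterwards. If $f(S^1 \setminus U) \subseteq V$ for open intervals $U,V$, choose an open interval $U_0$ that contains the compact set $f^{-1}(S^1 \setminus V)$ and has its closure in $U$. Then $f(S^1 \setminus U_0)$ is a compact subset of $V$, so it lies in an open interval $V_0$ with closure in $V$.
\end{rmk}

\end{document}
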